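\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\pDiv}{{\mathcal D}}
\newcommand{\kG}{\Gamma}
\newcommand{\kst}{\,|\;}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CaDiv}{CaDiv}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\stable}{st}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
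\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[P-Divisors and Finite Generation]{P-Divisors and Finite Generation of Cox Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cox ring, polyhedral divisor, valuation}

\begin{abstract}
Altmann and Wi\'sniewski expressed the Cox ring of a Mori Dream Space
as a polyhedral divisor whose coefficients record stable
multiplicities. Such a coefficient can be attached to every real
valuation, whether the Cox ring is finitely generated or not. We show
that up to dimension three finite generation need not be assumed. It
follows as soon as each stable multiplicity, taken by itself, is
fanwise linear and attained by effective divisors. This fails in every
dimension greater than three, already for Picard number two. There we
give two additional conditions, either of which restores the
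equivalence.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Consider a normal complex projective variety $Z$ with finitely
generated class group, and its Cox ring
$$
\Cox(Z)=\bigoplus_{D\in\Cl(Z)}\kG(Z,\CO(D)).
$$
Following Hu and Keel, \cite{HK}, we say that $Z$ is a Mori Dream Space
(MDS) if this algebra is finitely generated. We do not ask $Z$ to be
$\Q$-factorial, and $\Cl(Z)$ may have torsion.

By Altmann and Hausen, \cite{AH}, finitely generated normal multigraded
domains are encoded by p-divisors. For a $\Q$-factorial MDS with free
class group, Altmann and Wi\'sniewski, \cite[Thm.~11]{AW}, found the
p-divisor of $\Cox(Z)$. It is defined on the Chow quotient
$\psi:Y\to Z$ of $\Spec\Cox(Z)$, and it reads
\begin{equation}\label{eq-AW}
\pDiv_{\Cox}=\psi^*+\sum_{E\subset Y}\Delta_E\otimes E,
\qquad
\Delta_E=\{C\in\Cl^*(Z)_\Q\kst C\geq-\mult^{\stable}_E\}.
\end{equation}
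Here $\mult_E^{\stable}(u)$ is the infimum of $\mult_E\psi^*D$ over the
effective $\Q$-divisors $D$ of class $u$. Finite generation is used
twice. It provides $Y$, and it makes the sets $\Delta_E$ polyhedral, by
a theorem of Ein, Lazarsfeld, Musta\c t\u a, Nakamaye and Popa,
\cite[Thm.~4.1]{ELMNP}. Further consequences of finite generation for
stable multiplicities are found in \cite{CL} and \cite{KKL}.

The sets $\Delta_E$, however, exist for every $Z$ and every divisor $E$
over $Z$, and $\mult_E$ may be replaced by any real valuation $v$. One
would therefore like to move finite generation from the hypothesis of
\eqref{eq-AW} to its conclusion. Let us call $Z$ \emph{polyhedral at
$v$} if $\mult^{\stable}_v$ is linear on the cones of a finite rational
fan with support $\Eff(Z)$, and the infimum defining it is always a
minimum. (Definition~\ref{def-poly} also covers valuations of higher
rank and varieties that are not $\Q$-factorial.) The condition concerns
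one valuation at a time. It gives no common fan, no bound on
denominators, and no candidate for $Y$. Our main result says exactly in
which dimensions it suffices.

\medskip
\noindent{\bf Theorems~\ref{th-main} and \ref{th-example}.}
{\em
If $\dim Z\leq 3$, then $Z$ is an MDS if and only if it is polyhedral
at every real valuation. In each dimension $\geq4$ there is a
$\Q$-factorial projective variety with class group $\Z^2$ that is
polyhedral at every real valuation and is not an MDS.
}
\medskip

In Section~\ref{lang} we set up \eqref{eq-AW} for arbitrary $Z$.
Section~\ref{general} shows what has to be added to polyhedrality in
higher dimensions. It is enough that all Zariski decompositions of big
classes live on one model; this is close to Shokurov's limiting
criterion, see \cite[Ch.~2]{Co}. If one tests valuations of all ranks,
it is also enough that each single big divisor has a finitely generated
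section ring.

The reason why threefolds behave better is topological. In
Section~\ref{small} we bound the number of curves that can be attached
to an open threefold without attaching divisors. In Section~\ref{three}
this leads to a valuative criterion for the finite generation of a
single section ring, Theorem~\ref{th-single}, and then to the main
theorem. The approximation by finitely generated subalgebras used there
follows Zariski's treatment of Hilbert's fourteenth problem in
dimension two, \cite{Za}. In dimension three it is not sufficient by
itself. For instance, Cutkosky, \cite{Cu}, showed that the Proj of a
divisorial filtration, which is always Noetherian in dimension two, need
not be so in dimension three.

Section~\ref{four} contains the examples. They show in particular that
divisorial valuations do not detect MDS in dimension $\geq4$. For
surfaces they do. For threefolds our proof uses, in addition, monomial
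valuations with two weights, and we do not know whether these can be
avoided.

\section{P-divisors and valuations}\label{lang}

\subsection{Conventions}\label{conv}
Let $K=\C(Z)$. We fix a lattice $M$ of Weil divisors mapping
isomorphically onto a complement of the torsion subgroup of $\Cl(Z)$,
and we set
$$
R=\bigoplus_{u\in M}R_u,\qquad R_u=\kG(Z,\CO(u))\subset K .
$$
If $\Cl(Z)$ is free, then $R=\Cox(Z)$. In general, $R$ is a Veronese
subring of finite index, so $Z$ is an MDS if and only if $R$ is finitely
generated, \cite[\S1.1.2]{ADHL}. A \emph{section} is a nonzero
homogeneous element of $R$. The degrees of the sections generate the
cone $\Eff(Z)\subset M_\Q$, of which we do not take the closure. Its
interior consists of the big classes. For $u\in\Eff(Z)$ we write
$R(u)=\bigoplus_{m\geq0,\;mu\in M}R_{mu}$.

A \emph{model} is a normal variety with function field $K$. We identify
it with the set of its local rings in $K$. Thus it makes sense to say
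that two models are equal, or that one is open in another. Valuations
of $K$ are trivial on $\C$. They are \emph{real} if they take values in
$\R$, and \emph{divisorial} if they are of the form $\ord_E$ for a prime
divisor $E$ on some model.

A \emph{p-divisor} on a projective model $Y$ is a fanwise linear map
$\pDiv:\omega\to\CaDiv_\Q(Y)$ on a full-dimensional polyhedral cone
$\omega\subseteq M_\Q$ such that
$\pDiv(u)+\pDiv(u')\leq\pDiv(u+u')$, all $\pDiv(u)$ are semiample, and
$\pDiv(u)$ is big for $u$ in the interior of $\omega$. One writes
$\pDiv=\sum\Delta_E\otimes E$ if
$\pDiv(u)=\sum\min\langle\Delta_E,u\rangle E$. By
\cite[Prop.~2.11, Thm.~3.1]{AH}, the algebra
$\bigoplus_{u\in\omega\cap M}\kG(Y,\pDiv(u))$ is then finitely
generated.

\subsection{The candidate for the p-divisor}\label{cand}
For a real valuation $v$ and $u\in\Eff(Z)$, put
$$
\mu_v(u):=\inf\{v(s)/m\kst m\geq1,\ s\text{ a section of degree }mu\}.
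$$
This is finite, since $\mu_v(u)\geq-v(A)$ for any Cartier divisor
$A\geq u$. The function $\mu_v$ is homogeneous and subadditive. We
write $\mu_E$ if $v=\ord_E$. On a projective model $\psi:Y\to Z$ we
define
$$
\pDiv_Y(u):=-\sum_{E\subset Y}\mu_E(u)\,E .
$$
If $Z$ is $\Q$-factorial, then $\mult_v^{\stable}(u)=\mu_v(u)+v(u)$.
Hence $\pDiv_Y(u)=\psi^*u-\sum_E\mult^{\stable}_E(u)E$, which is the
function described by \eqref{eq-AW}.

\begin{lemma}\label{lem-cand}
The sum $\pDiv_Y(u)$ is finite, and $\kG(Y,\pDiv_Y(u))=R_u$ for
$u\in\Eff(Z)\cap M$. If $\Eff(Z)$ is polyhedral, then $\mu_E$ vanishes
identically for all but finitely many $E\subset Y$.
\end{lemma}

\begin{proof}
All but finitely many $E\subset Y$ are prime divisors of $Z$. For those,
and for a section $s$ of degree $mu$, we have
$-\mult_E(u)\leq\mu_E(u)\leq\ord_E(s)/m$. This gives the finiteness of
the sum and the inclusion $\kG(Y,\pDiv_Y(u))\subseteq R_u$. The opposite
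inclusion holds by the definition of $\mu_E$. If the degrees of
$s_1,\dots,s_k$ generate $\Eff(Z)$, then the same inequalities show that
$\mu_E=0$ unless $E$ occurs in some $\div(s_i)$ or in a basis of $M$.
\end{proof}

We say that $\pDiv(u)$ \emph{descends} to $Y$ if $\pDiv_Y(u)$ is a
$\Q$-Cartier $\Q$-divisor whose pull back to every projective model
$Y'\to Y$ equals $\pDiv_{Y'}(u)$. If $R(u)$ is finitely generated, we
set $Z_u:=\Proj R(u)$. For big $u$ this is a model.

\begin{lemma}\label{lem-descend}
If $R(u)$ is finitely generated and $Y\dashrightarrow Z_u$ is a
morphism, then $\pDiv(u)$ descends to $Y$, and $\pDiv_Y(u)$ is
semiample.
\end{lemma}

\begin{proof}
After replacing $u$ by a multiple, $R(u)$ is generated by $R_u$. Then
$\mu_v(u)$ is the least value of $v$ on $R_u$. So the invertible sheaf
$R_u\cdot\CO_Y$ equals $\CO_Y(\pDiv_Y(u))$, and the same holds on every
$Y'\to Y$.
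\end{proof}

\subsection{Polyhedrality at a valuation}\label{poly}

\begin{definition}\label{def-poly}
Let $v$ be a valuation of $K$ of any rank. A section $s$ is
\emph{$v$-minimal} if $v(s')\geq v(s^m)$ for all $m\geq1$ and all
sections $s'$ of degree $m\deg s$. We call $Z$ \emph{polyhedral at $v$}
if there is a finite set $\CF$ of sections with the following property:
for every section $s$ there are $m\geq1$ and a monomial $g$ in the
elements of $\CF$ with $\deg g=\deg s^m$ and $v(g)\leq v(s^m)$.
\end{definition}

Powers and homogeneous factors of a $v$-minimal section are
$v$-minimal. Hence, if the product of a finite set of sections is
$v$-minimal, then so are all monomials in its elements. We call such a
set $v$-minimal, too. For real $v$, the function $\mu_v$ is linear on
the cone spanned by the degrees of a $v$-minimal set.

\begin{lemma}\label{lem-poly}
An MDS is polyhedral at every valuation. If $Z$ is polyhedral at $v$,
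then every $u\in\Eff(Z)$ lies in the relative interior of the cone
spanned by the degrees of a $v$-minimal subset of $\CF$. In particular,
$\Eff(Z)$ is polyhedral, and for real $v$ the function $\mu_v$ is
fanwise linear.
\end{lemma}

\begin{proof}
For an MDS, take for $\CF$ a set of homogeneous generators of $R$. Every
section $s$ is a linear combination of monomials of the same degree, and
one of them has value at most $v(s)$.

For the second claim we may discard the constants from $\CF$. The
remaining degrees are classes of nonzero effective divisors, so
$\{a\in\Q_{\geq0}^\CF\kst\sum a_f\deg f=u\}$ is a nonempty polytope. The
linear map $a\mapsto\sum a_fv(f)$, with values in an ordered $\Q$-vector
space, attains its minimum at a vertex. After clearing denominators this
vertex gives a monomial, which is $v$-minimal by the property of $\CF$.
The elements occurring in it form the required subset.
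\end{proof}

\begin{remark}
Conversely, let $v$ be real, and suppose that $\mu_v$ is fanwise linear
and that its infima are attained. Then one obtains a set $\CF$ by
choosing a $v$-minimal section on each ray of the fan. So
Definition~\ref{def-poly} agrees with the one in the introduction. For
$\Q$-factorial $Z$ and $v=\ord_E$ it asks the cone
$$
\{([D],t)\in\Cl(Z)_\Q\oplus\Q\kst D\geq0,\ t\geq\mult_E\psi^*D\}
$$
to be polyhedral. This is then the cone over the dual coefficient
$\nabla_E$ of \cite[Cor.~10]{AW}.
\end{remark}

\section{MDS in arbitrary dimension}\label{general}

\subsection{Sequences of models}\label{seq}
Polyhedrality at $v$ limits the ways in which the models $Z_u$ can
vary near the center of $v$.

\begin{lemma}\label{lem-seq}
Assume that $R(u)$ is finitely generated for all big $u$, and that
infinitely many different models $Z_u$ occur. Then there is a sequence
of pairwise different models $Z_{u_n}$ with the following property.
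Every valuation $v$ at which $Z$ is polyhedral has a center on an affine
model $\Omega_v$ that is open in $Z_{u_n}$ for all large $n$.
\end{lemma}

\begin{proof}
Start with any sequence of big classes $u_n$ with pairwise different
models. There are only countably many polyhedral cones in $M_\Q$. After
passing to a diagonal subsequence, the relative interior of each of them
contains either finitely many $u_n$ or all but finitely many.

Let $Z$ be polyhedral at $v$. By Lemma~\ref{lem-poly}, there is then a
$v$-minimal set $\{f_1,\dots,f_k\}$ such that, for all large $n$, a
multiple of $u_n$ is the degree of a monomial $s_n$ in which every $f_i$
occurs. The chart $s_n\neq0$ of $Z_{u_n}$ is
$$
\Omega_v:=\Spec R[s_n^{-1}]_0=\Spec R[(f_1\cdots f_k)^{-1}]_0 ,
$$
which does not depend on $n$. As $s_n$ is $v$-minimal, $v$ is
nonnegative on this ring.
\end{proof}

\subsection{When the candidate is a p-divisor}\label{crit}

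\begin{theorem}\label{th-general}
For a normal projective variety $Z$ with finitely generated class group,
the following are equivalent.
\begin{itemize}
\item[(i)] $Z$ is an MDS.
\item[(ii)] $Z$ is polyhedral at all valuations, and $R(u)$ is finitely
generated for each big $u$.
\item[(iii)] $Z$ is polyhedral at all divisorial valuations, and there
is a projective model $Y\to Z$ to which $\pDiv(u)$ descends for each
big $u$.
\item[(iv)] $\pDiv_Y$ is a p-divisor for some projective model $Y\to Z$.
\end{itemize}
In this case, let $Y$ be any projective model dominating all $Z_u$, for
instance the Chow quotient of $\Spec R$. Then $R$ is encoded by the
p-divisor
$$
\pDiv_Y=\sum_{E\subset Y}
\{C\in M_\Q^*\kst C\geq-\mu_E\text{ on }\Eff(Z)\}\otimes E .
$$
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) follows from Lemma~\ref{lem-poly} and the finite
generation of Veronese subrings.

(ii)$\Rightarrow$(iii). By Lemma~\ref{lem-descend}, it suffices to show
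that there are only finitely many models $Z_u$. If not, apply
Lemma~\ref{lem-seq}. The valuations having a center on a given affine
model form an open subset of the Zariski--Riemann space of $K$, and this
space is quasi-compact, \cite[VI, \S17]{ZS}. So there are finitely many
$\Omega_v$ such that every valuation has a center on one of them. For
large $n$ they are all open in $Z_{u_n}$. They cover it, because every
point is the center of a valuation. Hence the sequence $Z_{u_n}$ is
eventually constant, a contradiction.

(iii)$\Rightarrow$(iv). We may take $Y$ smooth. By
Lemmas~\ref{lem-cand} and \ref{lem-poly}, $\pDiv_Y$ is a fanwise linear,
superadditive map from the polyhedral cone $\Eff(Z)$ to $\CaDiv_\Q(Y)$,
with big values on the interior. It remains to check semiampleness. Let
$v$ be the order of vanishing at a closed point $y\in Y$. Descent gives
$\mu_v(u)=-v(\pDiv_Y(u))$ for big $u$. Both sides are fanwise linear, so
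this holds on all of $\Eff(Z)$. Given $u\in\Eff(Z)$, choose a
$v$-minimal section $s$ of degree $mu$. The effective divisor
$\div(s)+m\pDiv_Y(u)$ has multiplicity $v(s)-m\mu_v(u)=0$ at $y$. Thus
the stable base locus of $\pDiv_Y(u)$ is empty.

(iv)$\Rightarrow$(i) follows from Lemma~\ref{lem-cand} and
(\ref{conv}). The last assertion combines Lemmas~\ref{lem-cand},
\ref{lem-descend} and \ref{lem-poly}.
\end{proof}

For $\Q$-factorial $Z$ with free class group, the last assertion is
\eqref{eq-AW}.

\section{Small extensions of threefolds}\label{small}

\subsection{Counting curves}\label{count}
An open embedding $U\subseteq U'$ of normal quasi-projective varieties
is called a \emph{small extension} if $U'\setminus U$ has codimension at
least two. There is no restriction on the singularities of $U'$. All
cohomology groups below have rational coefficients.

\begin{lemma}\label{lem-count}
Let $U$ be a smooth threefold and $U\subseteq U'$ a small extension.
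Then $U'\setminus U$ contains at most $b_2(U)+b_3(U)+1$ irreducible
curves.
\end{lemma}

\begin{proof}
Put $C=U'\setminus U$. The number in question is $\dim H^2_c(C)$. Choose
a normal projective compactification $X=U'\sqcup B$ and a projective
resolution $\pi:Y\to X$ which is an isomorphism over $U$. We have exact
sequences of mixed Hodge structures
$$
H^2_c(U')\to H^2_c(C)\to H^3_c(U),\qquad
H^1(B)\to H^2_c(U')\to H^2(X).
$$
By \cite[8.2.4, 8.2.5]{De}, both $H^1(B)$ and the kernel of
$\pi^*:H^2(X)\to H^2(Y)$ have weights $\leq1$. Hence so does the kernel
of $H^2_c(U')\to H^2(Y)$. This kernel therefore maps to zero in
$H^2_c(C)$, which is pure of weight two. Denoting by $V\subseteq H^2(Y)$
the image of $H^2_c(U')$, and using Poincar\'e duality on $U$, we obtain
$$
\dim H^2_c(C)\leq\dim V+b_3(U).
$$

Let $A$ be very ample on $X$. It suffices to show that restriction to
$U$ and intersection with $\pi^*A^2$ embed $V$ into $H^2(U)\oplus\Q$. An
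element of the kernel has the form $\pi^*\alpha$ with
$\alpha\in H^2(X)$, $\alpha|_B=0$ and $\alpha\cdot A^2=0$. Since it
vanishes on $U$, it is the class of a $\Q$-divisor $G$ supported on
$Y\setminus U$. As $\dim C\leq1$, the cycle $\pi_*G$ is supported on
$B$. Therefore
$$
\alpha^2\cdot A=\alpha\cdot A\cdot\pi_*G=0 .
$$
Any irreducible curve $\gamma\subset X$ lies, by Bertini's theorem, on
an irreducible surface in $|kA|$ for some $k$. Let $\Sigma$ be a
resolution of the strict transform of this surface in $Y$. On $\Sigma$,
the pull back of $G$ has square zero and is orthogonal to the pull back
of $A$, which has positive square. By the Hodge index theorem it is
numerically trivial. Some curve in $\Sigma$ maps onto $\gamma$, so
$\alpha\cdot\gamma=0$. Hence $G$ has degree zero on every curve of $Y$,
and $\pi^*\alpha=0$.
\end{proof}

\subsection{The chain condition}\label{chain}

\begin{corollary}\label{cor-chain}
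In dimension $\leq3$, every chain $U_1\subseteq U_2\subseteq\cdots$ of
small extensions becomes stationary.
\end{corollary}

\begin{proof}
Let $U$ be the smooth locus of $U_1$, and put $C_i=U_i\setminus U$. Then
$\dim C_i\leq1$, and $C_i$ is open in $C_{i+1}$. By
Lemma~\ref{lem-count}, the number of curves in $C_i$ is eventually
constant. From then on, their normalizations are increasing open subsets
of fixed smooth projective curves. So the union of the curves in $C_i$
becomes stationary, and afterwards only isolated points of $C_i$ are
added. By the exact sequence $H^0_c(U_i)\to H^0_c(C_i)\to H^1_c(U)$,
there are at most $1+\dim H^1_c(U)$ of those.
\end{proof}

\section{Surfaces and threefolds}\label{three}

\subsection{Approximating a section ring}\label{approx}
In (\ref{approx}) and (\ref{single}), $Z$ may be any normal projective
variety. We fix a big Weil divisor $D$ and write
$R_m=\kG(Z,\CO(mD))\subset K$ and $R(D)=\bigoplus_{m\geq0}R_m$. Minimal
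sections are defined as before. Replacing $D$ by a multiple affects
neither the finite generation of $R(D)$ nor the existence of $v$-minimal
sections of positive degree. So we assume that $|D|$ is birational. Let
the model $X_m$ be the normalization of the image of $Z$ under $|mD|$.
It carries the ample invertible sheaf $L_m=R_m\cdot\CO_{X_m}$. We will
use the following fact twice.

\smallskip
\noindent$(*)$ \emph{If $\Omega$ is open in $X_m$ and
$R_{km}\subseteq\kG(\Omega,L_m^k)$, then $\Omega$ is open in $X_{km}$,
and $L_{km}=L_m^k$ on $\Omega$.}
\smallskip

\noindent
Indeed, $R_{km}$ generates $L_m^k$ on $\Omega$, so it defines a morphism
$\Omega\to X_{km}$. If $s\in R_m$ generates $L_m$ at a point of
$\Omega$, then $s^k$ generates $L_{km}$ at its image. The functions
$s'/s=s's^{k-1}/s^k$ with $s'\in R_m$ are regular there. Thus the
inverse map is a morphism near the image of $\Omega$.

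\begin{lemma}\label{lem-U}
After replacing $D$ by a multiple, there is a smooth open subset
$U\subseteq Z$ such that, for all $m\geq1$, it is open in $X_m$, with
$L_m|_U=\CO_U(mD)$ and $R_m=\kG(U,L_m)$.
\end{lemma}

\begin{proof}
On a dense open subset $U^\circ\subseteq Z$, the system $|D|$ is free
and defines an open embedding into $X_1$. By $(*)$ the same holds for
all $|mD|$. The space $R_m\subset K$ is cut out by the conditions
$$
\nu_P(f,m):=\mult_P(\div(f)+mD)\geq0
$$
for the prime divisors $P\subset Z$. Consider the sets of prime divisors
that contain all those meeting $U^\circ$ and whose conditions suffice to
cut out $R_m$ for every $m\geq1$. There are finitely many such sets. Let
$\CP$ be a minimal one.

Suppose that $P\in\CP$ does not meet $U^\circ$. By minimality, some pair
$(f,m)$ satisfies all conditions from $\CP\setminus\{P\}$, but has
$\nu_P(f,m)=-a<0$. Take any $h\in K$ with $\ord_Ph=0$, and write
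$h=g_1/g_2$ with $g_1,g_2\in R_l$. Put $b=\nu_P(g_i,l)\geq0$. In degree
$al+bm$, the functions $g_1g_2^{a-1}f^b$ and $g_2^af^b$ have $\nu_P=0$
and satisfy the other conditions from $\CP$. So $h$ is a quotient of two
elements of $R_{al+bm}$ with $\nu_P=0$. Apply this to $h=1$ and to lifts
of a transcendence basis of $\C(P)$. It follows that, for sufficiently
divisible $m$, the divisor $P$ is neither fixed nor contracted by
$|mD|$. Since $X_m$ is normal, $Z\dashrightarrow X_m$ is then an
isomorphism at the generic point of $P$.

Replace $D$ by a multiple that works for all $P\in\CP$. Let $U$ be the
set of smooth points of $Z$ at which $|D|$ is free and
$Z\dashrightarrow X_1$ is a local isomorphism. It meets every $P\in\CP$,
so $R_m=\kG(U,\CO(mD))$. The rest follows from $(*)$.
\end{proof}

Let $B_m\subset X_m$ be the union of the prime divisors that do not meet
$U$, and put $U_m=X_m\setminus B_m$. This is a small extension of $U$,
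so
\begin{equation}\label{eq-Um}
R_{km}=\kG(U_m,L_m^k)\qquad\text{for all }k\geq1 .
\end{equation}
By $(*)$, $U_m$ is open in $X_{km}$. Every prime divisor meeting $U_m$
meets $U$. Hence $U_m\subseteq U_{km}$, and this is again a small
extension.

\begin{lemma}\label{lem-center}
Suppose that $R_m$ contains a $v$-minimal section and that the center
$y$ of $v$ on $X_m$ lies in $B_m$. Then $y$ has codimension at least
three in $X_m$.
\end{lemma}

\begin{proof}
Assume that $\CO_y$ has dimension $\leq2$. We claim that
$\Spec\CO_y\setminus B_m$ is affine. In dimension one it is $\Spec K$.
In dimension two, the completion of the excellent normal ring $\CO_y$ is
a domain, and the ideal $I$ of $B_m$ is not primary to the maximal
ideal. By the Hartshorne--Lichtenbaum theorem, \cite[8.2.1]{BS}, $H^2_I$
vanishes on all modules. So quasi-coherent sheaves on
$\Spec\CO_y\setminus B_m$ have no $H^1$, and Serre's criterion applies.

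Consequently, we can write $1=\sum a_if_i$, where the $a_i\in\CO_y$
vanish at $y$ and the $f_i$ have poles only along $B_m$ near $y$. Since
$v(a_i)>0$, some $f=f_i$ has $v(f)<0$. Say $f\in\CO(nB_m)_y$. Let
$s\in R_m$ be $v$-minimal. For large $k$, the sheaf
$\CO(nB_m)\otimes L_m^k$ is generated by its global sections, and these
lie in $R_{km}$ by \eqref{eq-Um}. Thus $fs^k$ is an $\CO_y$-linear
combination of elements of $R_{km}$. One of them has value at most
$v(fs^k)<v(s^k)$, a contradiction.
\end{proof}

\begin{corollary}\label{cor-B}
The ring $R(D)$ is finitely generated if and only if $B_m=\emptyset$ for
some $m$. In this case every prime divisor of $\Proj R(D)$ is a prime
divisor of $Z$.
\end{corollary}

\begin{proof}
If $B_m=\emptyset$, then $R(mD)$ is the section ring of the ample sheaf
$L_m$ by \eqref{eq-Um}. Conversely, let $R(mD)$ be generated by $R_m$.
Then $X_m=\Proj R(D)$, and $R_m$ contains a $v$-minimal section for
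every $v$. By Lemma~\ref{lem-center}, $B_m$ has no components.
\end{proof}

\subsection{A valuative criterion for one divisor}\label{single}
Let $E',E''$ be two intersecting components of a simple normal crossing
divisor on a smooth model. At the generic point of a component of
$E'\cap E''$ we have the \emph{monomial valuations} $v_t$,
$t\in[0,1]$, which give the weights $1-t$ and $t$ to the local equations
of $E'$ and $E''$. Then $v_0=\ord_{E'}$, $v_1=\ord_{E''}$, and
$t\mapsto v_t(f)$ is continuous for every $f\in K^*$, see
\cite[\S3]{JM}.

\begin{theorem}\label{th-single}
Let $D$ be a big Weil divisor on a normal projective variety of
dimension $\leq3$. Then $R(D)$ is finitely generated if and only if it
contains a $v$-minimal section of positive degree for every real
valuation $v$. It suffices to test the divisorial valuations and, in
dimension three, the monomial valuations $v_t$.
\end{theorem}

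\begin{proof}
Necessity was seen in the proof of Corollary~\ref{cor-B}. For the
converse, Corollary~\ref{cor-chain} provides an $n_0$ such that
$U_\infty:=U_{n!}$ is the same model for all $n\geq n_0$. Put $B=B_{n_0!}$.
Choose $n_1\geq n_0$ such that $R_{n_1!}$ contains an $\ord_E$-minimal
section for each of the finitely many components $E$ of $B$. These
valuations have no center on $U_\infty$, so their centers on $X_{n_1!}$
lie in $B_{n_1!}$. In dimension $\leq2$, Lemma~\ref{lem-center} now
forces $B=\emptyset$, and we are done.

In dimension three we show that $B_{n_1!}=\emptyset$. Suppose that it has
a component $E$. The valuation $\ord_E$ has no center on $U_\infty$, so
its center on $X_{n_0!}$ lies in $B$. Take a resolution
$\pi:Y\to X_{n_0!}$ such that $\pi^{-1}(B)$ is a simple normal crossing
divisor having $E$ among its components. Call a component $E'$ of
$\pi^{-1}(B)$ \emph{good} if $R_{n_1!}$ contains an $\ord_{E'}$-minimal
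section. The strict transforms of the components of $B$ are good. Since
the fibers of $\pi$ are connected, every connected component of
$\pi^{-1}(B)$ contains one of them. On the other hand, $E$ is not good
by Lemma~\ref{lem-center}. So we reach a contradiction once we know that
a component $E''$ meeting a good component $E'$ is good.

Let $v_t$ be the monomial valuations joining $\ord_{E'}$ and
$\ord_{E''}$. None of them has a center on $U_\infty$. For $n\geq n_1$
put
$$
J_n=\{t\in[0,1]\kst R_{n!}\text{ contains a $v_t$-minimal section}\}.
$$
These sets increase with $n$, and by hypothesis they cover $[0,1]$. They
are closed. Indeed, a $v_t$-minimal section can be chosen from a fixed
basis of $R_{n!}$, and the $v_t$-minimality of a given section is a
closed condition on $t$.

We claim that $J_n$ is also open in $J_{n+1}$. Let $t_0\in J_n$, let
$s_0\in R_{n!}$ be $v_{t_0}$-minimal, and put
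$s=s_0^{n+1}\in R_{(n+1)!}$. By Lemma~\ref{lem-center}, the center of
$v_{t_0}$ on the threefold $X_{(n+1)!}$ is a closed point. The section
$s$ generates $L_{(n+1)!}$ there, because it has the least value in
$R_{(n+1)!}$. Complete $s$ to a basis of $R_{(n+1)!}$ by sections
$s_1,\dots,s_r$ vanishing at this point. Then
$$
v_t(s_i)>v_t(s)\qquad(i=1,\dots,r)
$$
holds for $t=t_0$, and hence for all $t$ near $t_0$. For such $t$, the
section $s$ has the least $v_t$-value in $R_{(n+1)!}$. If, moreover,
$t\in J_{n+1}$, then $s$ is $v_t$-minimal. So is its factor $s_0$, which
means that $t\in J_n$. This proves the claim.

Thus $[0,1]$ is the disjoint union of the closed sets $J_{n_1}$ and
$J_{n+1}\setminus J_n$ for $n\geq n_1$. By Sierpi\'nski's theorem,
\cite[6.1.27]{En}, a partition of a compact connected Hausdorff space
into countably many closed sets has only one nonempty member. Since
$0\in J_{n_1}$, we get $1\in J_{n_1}$, that is, $E''$ is good.
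\end{proof}

\subsection{The Cox p-divisor up to dimension three}\label{main}

\begin{theorem}\label{th-main}
Let $Z$ be a normal projective variety of dimension $\leq3$ with
finitely generated class group. The following are equivalent.
\begin{itemize}
\item[(i)] $Z$ is an MDS.
\item[(ii)] $Z$ is polyhedral at all real valuations.
\item[(iii)] $Z$ is polyhedral at all divisorial valuations, and $R(u)$
is finitely generated for each big $u$.
\item[(iv)] $\pDiv_Y$ is a p-divisor for some projective model $Y\to Z$.
\end{itemize}
In {\rm(ii)} it suffices to test the divisorial valuations and, in
dimension three, the monomial valuations of {\rm(\ref{single})}.
\end{theorem}

\begin{proof}
Theorem~\ref{th-general} gives (i)$\Leftrightarrow$(iv) and
(i)$\Rightarrow$(ii). Lemma~\ref{lem-poly} and Theorem~\ref{th-single}
give (ii)$\Rightarrow$(iii), using only the valuations named in the last
sentence.

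Assume (iii). By Lemma~\ref{lem-descend} and Theorem~\ref{th-general},
(i) follows if there are only finitely many models $Z_u$. Suppose there
are infinitely many, and take $Z_{u_n}$ and $\Omega_v$ from
Lemma~\ref{lem-seq}. Consider the nonempty finite unions of the
$\Omega_v$ with $v$ divisorial. Each of them is open in $Z_{u_n}$ for
large $n$. So it is a quasi-projective model, and inclusions between
such unions are open embeddings. By Corollary~\ref{cor-B}, all its prime
divisors are prime divisors of $Z$. Being birational to $Z$, it misses
only finitely many of the latter. Hence, in an increasing chain of such
unions, all but finitely many steps are small extensions, and the chain
becomes stationary by Corollary~\ref{cor-chain}.

It follows that some finite union $\Omega$ contains $\Omega_v$ for every
divisorial $v$. For large $n$ it is open in $Z_{u_n}$. Every closed
point of $Z_{u_n}$ is the center of a divisorial valuation, so
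$\Omega=Z_{u_n}$. This contradicts the choice of the sequence.
\end{proof}

\begin{remark}
The proofs of Theorems~\ref{th-general} and \ref{th-main} use only that
the lattice $M$ embeds into $\Cl(Z)$ and contains an ample divisor. So
both theorems characterize the finite generation of
$\bigoplus_{u\in M}\kG(Z,\CO(u))$ for any such $M$, with no assumption
on $\Cl(Z)$.
\end{remark}

\section{Dimension four and higher}\label{four}

A rational elliptic surface with infinite Mordell--Weil group is not an
MDS, cf.\ \cite{AL}, but this is already visible from its effective
cone. We hide the defect by coarsening the grading of the Cox ring.
Coarsening as a way to lower the Picard number is familiar for finitely
generated Cox rings, see for instance \cite{Br}.

\begin{theorem}\label{th-example}
For every $e\geq0$ there is a normal $\Q$-factorial projective variety
$Z$ of dimension $4+e$ with $\Cl(Z)=\Z^2$ that is polyhedral at every
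real valuation, but has a big divisor whose section ring is not finitely
generated. In particular, $Z$ is not an MDS, and $\pDiv_Y$ is not a
p-divisor on any model $Y\to Z$.
\end{theorem}

So the bound on the dimension is sharp in Theorem~\ref{th-single} as
well as in Theorem~\ref{th-main}. The proof occupies the rest of this
section.

\subsection{An elliptic surface}\label{surf}
Let $\widetilde S$ be the relatively minimal rational elliptic surface
given by $y^2=x^3+tx+1$. It has three nodal fibers and a fiber of type
$\widetilde E_7$ at $t=\infty$. By \cite{OS}, its Mordell--Weil group is
infinite cyclic, with a generator of height $1/2$. Let $C_n$, $n\in\Z$,
be the corresponding $(-1)$-curves. Each of them meets one of the two
components $\Theta_0,\Theta_1$ of multiplicity one in the reducible
fiber. The height formula of \cite{Sh} reads
$(n-k)^2/2=2+2(C_n\cdot C_k)-\varepsilon$, where $\varepsilon=0$ if
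$C_n$ and $C_k$ meet the same component and $\varepsilon=3/2$ otherwise.
Hence we may assume that $C_n$ meets $\Theta_n$, with the index of
$\Theta$ read modulo $2$, and
$$
(C_n\cdot C_k)=\frac{(n-k)^2}{4}-
\begin{cases}1&\text{if $n-k$ is even,}\\
1/4&\text{if $n-k$ is odd.}\end{cases}
$$

The other six components of the reducible fiber form a configuration
$E_6$ disjoint from the $C_n$. Contracting it, we obtain a
$\Q$-factorial projective surface $S$ with one Du Val point. On $S$, the
fiber class is $F=\Theta_0+\Theta_1=-K_S$, and
$(\Theta_0\cdot\Theta_1)=-(\Theta_i^2)=2/3$. The curves $C_0,C_1$ and
the eight fiber components form a basis of $\Pic(\widetilde S)$, by
\cite[Thm.~1.3]{Sh}. So $\Cl(S)$ is free with basis
$C_0,C_1,\Theta_0,\Theta_1$. Intersecting with this basis, one checks
that
\begin{equation}\label{eq-rel}
C_{n+1}+C_{n-1}-2C_n\sim2\Theta_n-\Theta_{n+1}.
\end{equation}
Put $T=C_2-C_0$. Adding two consecutive relations gives
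$C_{n+2}-C_n\sim C_{n+1}-C_{n-1}+F$. Hence $C_{n+2}-C_n\sim T+nF$, and
\begin{equation}\label{eq-quad}
C_{n+2k}\sim C_n+kT+k(n+k-1)F .
\end{equation}

The curves $C_{n-1},C_n,C_{n+1}$ are pairwise disjoint. So the classes
$$
G_n=F+C_{n-1}+C_{n+1},\qquad H_n=F+C_{n-1}+C_n+C_{n+1}
$$
are nef, with squares $2$ and $3$. Since $-K_S$ is nef, they are
semiample by the base point free theorem, \cite[Thm.~3.3]{KM}.

\begin{lemma}\label{lem-nef}
The class of a prime divisor on $S$ other than the $\Theta_i$ and $C_n$
is a nonnegative rational combination of $F$, the $G_n$ and the $H_n$.
\end{lemma}

\begin{proof}
The class is nonnegative on all $\Theta_i$ and $C_n$, and its
intersection numbers with the $C_n$ are integers. Subtracting a
nonnegative multiple of $F$, we get a class $D$ which is still
nonnegative on these curves and has $(D\cdot C_n)=0$ for some $n$. Put
$p=(D\cdot C_{n+1})$, $q=(D\cdot C_{n-1})$ and
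$r=(D\cdot\Theta_{n+1})$. By \eqref{eq-rel} we have
$2(D\cdot\Theta_n)=p+q+r$, so $(p,q,r)$ are coordinates on $C_n^\perp$.
Moreover,
$$
2(D\cdot C_{n+2})=3p+3r-q,\qquad 2(D\cdot C_{n-2})=3q+3r-p .
$$
The cone on which $p,q,r$ and these two forms are nonnegative is
generated by $(0,0,2)$, $(0,3,1)$, $(3,0,1)$, $(1,3,0)$ and $(3,1,0)$.
These are the coordinates of $H_n$, $H_{n+1}$, $H_{n-1}$, $G_{n+1}$ and
$G_{n-1}$, all of which lie in $C_n^\perp$.
\end{proof}

\subsection{Coarsening the grading}\label{coarse}
Define $\delta:\Cl(S)\to\Z^2$ by
$$
C_0\mapsto(0,3),\quad C_1\mapsto(1,0),\quad
\Theta_0\mapsto(4,-2),\quad\Theta_1\mapsto(1,2).
$$
By \eqref{eq-rel} and \eqref{eq-quad}, we have $\delta(F)=(5,0)$,
$\delta(T)=0$ and
$$
\delta(C_{2k})=(5k(k-1),\,3),\qquad\delta(C_{2k+1})=(5k^2+1,\,0).
$$
By Lemma~\ref{lem-nef}, the first coordinate of $\delta$ is positive on
all prime divisors except $C_0$ and $C_2$.

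Let $R=\Cox(S)[y_1,\dots,y_e]$, graded by $\Z^2$ via $\delta$ and
$\deg y_j=(1,0)$. Since $\Cl(S)$ is free, $R$ is factorial with only
constant units, \cite[\S1.4.1]{ADHL}. Let $x_D\in\Cox(S)$ be the
equation of an effective divisor $D$, and put $x_n=x_{C_n}$. The rings
$R[x_n^{-1}]$ are finitely generated. Indeed, blowing down $C_n$ in
$\widetilde S$ gives a smooth rational surface $S'$ with $K_{S'}^2=1$,
which is an MDS by \cite{TVV}. The ring
$\Cox(\widetilde S)[x_n^{-1}]=\Cox(S')[x_n^{\pm1}]$ surjects onto
$\Cox(S)[x_n^{-1}]$.

Let $\widehat Z\subset\Spec R$ be the open set where
$(x_0,x_2)\neq(0,0)$ and where some element of a degree $(a,b)$ with
$a>0$ does not vanish. By the above, it is a normal quasi-affine variety
of dimension $6+e$. The torus $(\C^*)^2$ acts on it with finite
stabilizers, and there is a geometric quotient $Z$. Namely, over the
chart $x_i\neq0$ of $\PP^1=\Proj\C[x_0,x_2]$ it is given by
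$$
\Proj\;\bigoplus_{a\geq0}R[x_i^{-1}]_{(a,0)}\qquad(i=0,2).
$$
The part $a=0$ of this finitely generated ring is the coordinate ring of
the chart. So $Z$ is projective over $\PP^1$. It is therefore a normal
projective variety of dimension $4+e$.

The elements $x_0,x_1,x_2,x_3,x_{\Theta_0},x_{\Theta_1}$ are pairwise
non-associated primes of $R$. The complement of $\widehat Z$ lies in
$V(x_0,x_2)\cup V(x_1,x_3)$, so it contains no prime of height one.
Hence $\kG(\widehat Z,\CO)=R$, and every divisor on $\widehat Z$ is
principal. The degrees of any five of the six elements generate $\Z^2$,
so the action is free outside codimension two. A quotient of a normal
quasi-affine variety with these properties, and with only constant
units, is the one given by the Cox construction; the base is
$\Q$-factorial because the quotient is geometric. See
\cite[Thm.~1.6.4.3 and \S1.6.2]{ADHL}. Thus
$$
\Cl(Z)=\Z^2\qquad\text{and}\qquad\Cox(Z)=R .
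$$

The class $u=(1,0)$ lies strictly between $\delta(\Theta_0)$ and
$\delta(\Theta_1)$, so it is big. The ring $R(u)$ contains all
$x_{2k+1}$. Each of these is irreducible and spans its graded piece for
the finer grading by $\Cl(S)\oplus\Z^e$. Up to a scalar, it must occur in
every set of generators that is homogeneous for this grading. Therefore
$R(u)$ is not finitely generated.

\subsection{The coefficients are polyhedral}\label{coeff}
Let $v$ be a real valuation of $K=\C(Z)$. We extend it to the fraction
field of $R\subset K[\Z^2]$ by $v(\sum f_u\chi^u)=\min v(f_u)$. Let $w$
be its restriction to $\C(S)$, which may be trivial. For an effective
divisor $D$ on $S$, the number $v(x_D)-w(D)$ is additive in $D$ and
depends only on its class. So
$$
v(x_D)=\ell(D)+w(D)=:\nu(D)
$$
with a linear form $\ell:\Cl(S)\to\R$, and $w(D)\geq0$. For effective
$\Q$-divisors write $D'\preceq D$ if $\delta(D')=\delta(D)$ and
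$\nu(D')\leq\nu(D)$.

Every section $s\in R$ is a linear combination of terms $x_Dy^\alpha$ of
the same degree, and one of these has value at most $v(s)$. We put the
$y_j$ into the set $\CF$ of Definition~\ref{def-poly}. It then remains
to find finitely many effective $\Q$-divisors such that, for each prime
divisor $D\subset S$, some nonnegative rational combination of them is
$\preceq D$.

The relation $\preceq$ does not change if we add a linear function of
$\delta$ to $\ell$. So we may assume that $\ell(F)=0$. The classes
$F,G_n,H_n$ are semiample. From now on these letters denote effective
$\Q$-divisors in them that do not contain the center of $w$. Then $w$
vanishes on them, and $\nu(F)=0$. By Lemma~\ref{lem-nef}, for every
prime divisor $D$ other than the $\Theta_i$ and $C_n$, some nonnegative
combination of $F$ and the $G_n,H_n$ is $\preceq D$.

We put $F,\Theta_0,\Theta_1$ into our finite set. We are left with the
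six sequences
$$
D_k=C_{n+2k},\qquad D_k=G_{n+2k},\qquad D_k=H_{n+2k}
\qquad(n=0,1;\ k\in\Z),
$$
and it suffices to treat all but finitely many members of each. By
\eqref{eq-quad}, each sequence satisfies
$$
\delta(D_k)=(a_k,b),\qquad a_k=5dk^2+O(|k|),\qquad
\nu(D_k)=\ell(D_0)+dk\,\ell(T)+w(D_k),
$$
where $b\geq0$ and $d\in\{1,2,3\}$ do not depend on $k$.

Suppose first that $\ell(T)=0$. The numbers $w(D_k)$ attain their
minimum at some $k_0$. For the $G_n$ and $H_n$ they are all zero. For the
Cartier divisors $C_n$, the ideal generated by their equations in the
local ring at the center of $w$ is generated by finitely many of them.
For $|k|\gg0$ we have $a_k\geq a_{k_0}$, and then
$$
D_{k_0}+\tfrac15(a_k-a_{k_0})\,F\;\preceq\;D_k .
$$

Suppose now that $\ell(T)\neq0$. Then some $G=G_{2j}$ has $\nu(G)<0$. Its
degree is $\delta(G)=(a,0)$ with $a>0$. For $|k|\gg0$, the divisor
$$
D_k'=\frac b2\,\Theta_1+\frac{a_k-b/2}{a}\,G
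$$
is effective and has the same degree as $D_k$. The value $\nu(D_k')$
tends to $-\infty$ quadratically in $k$, whereas $\nu(D_k)$ is bounded
below by an affine function of $k$. So $D_k'\preceq D_k$ for $|k|\gg0$.

In both cases $Z$ is polyhedral at $v$. This completes the proof of
Theorem~\ref{th-example}.\qed

\end{document}
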